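\documentclass[11pt]{amsart}
\usepackage[textwidth=16cm,textheight=23cm,marginratio=1:1]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\GHilb}{G\text{-}\mathrm{Hilb}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sys}{Sys}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\hgt}{ht}

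\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Singularities of $G$-Hilbert schemes and toric Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $G$-Hilbert schemes of finite groups satisfy Murphy's law. Every singularity defined over the prime field occurs, already for the products of a fixed non-abelian group with cyclic groups. For abelian groups, and for toric Hilbert schemes, the singularities that occur are exactly those of algebras of commutative monoids. On the main components of these schemes they are exactly those of toric varieties, not necessarily normal.
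\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset\GL(V)$ be a finite group whose order is invertible in the base field. A \emph{$G$-cluster} is a $G$-stable finite subscheme of $V$ whose coordinate ring is the regular representation. The $G$-Hilbert scheme $\GHilb(V)$ is the moduli space of $G$-clusters, and its \emph{main component} is the closure of the locus of free orbits. The construction is due to Ito and Nakamura \cite{IN,Nak}, and it is central to the McKay correspondence. For $G\subset\SL_2(\mathbb C)$ it gives the minimal resolution of $V/G$, and for $G\subset\SL_3(\mathbb C)$ it gives a crepant resolution, see \cite{BKR}.

Beyond these cases, several pathologies have been found. Craw, Maclagan and Thomas \cite{CMT} gave an abelian subgroup of $\GL_3$ with a reducible $G$-Hilbert scheme. They also gave an abelian subgroup of $\GL_6$ for which the main component is not normal, answering a question of Nakamura. Tonini \cite{Ton1,Ton2} showed that the closely related stack of $G$-covers is usually reducible. As far as we know, it has remained open which singularities these spaces can have, and in particular whether they satisfy Murphy's law in the sense of Vakil \cite{Vak}.

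Our main result is that they do. We say that a singularity \emph{occurs} on a scheme if it is smoothly equivalent to a point of that scheme, see Definition~\ref{def-occurs}.

\begin{theorem}[{Theorem~\ref{main-nonabelian}}]\label{intro-1}
Let $\kk$ be an algebraically closed field and let $H$ be a non-abelian finite group of order invertible in $\kk$. Let $X$ be a scheme of finite type over $\Z$ and let $x\in X_\kk$. Then there are a cyclic group $C$ of order invertible in $\kk$ and an embedding $G=H\times C\subset\SL(V)$ such that $(X_\kk,x)$ occurs on $\GHilb(V)$.
\end{theorem}

The theorem also holds in mixed characteristic. Hence for every prime $p$ there are clusters in characteristic $p$, for a group of order prime to $p$, which do not lift to characteristic zero, see Corollary~\ref{cor-lift}.

\subsection{Abelian groups and toric Hilbert schemes}
For an abelian group, a cluster is a graded algebra whose graded pieces are one-dimensional. The study of such algebras for positive gradings goes back to Arnold \cite{Arn} and Sturmfels \cite[Chapter 10]{Stu}. Their moduli space is the toric Hilbert scheme of Peeva and Stillman \cite{PS}, see also \cite{HS}. It is smooth and irreducible in codimension two \cite{PS,MT}, and it can be disconnected in general \cite{San}.

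These schemes are locally cut out by differences of monomials \cite{PSloc,HS}, so Murphy's law cannot hold for them. We show that this is the only restriction. Let $\cH_Q$ be the toric Hilbert scheme of the matrix $(1\ 2\ \cdots\ Q)$. It parametrises graded algebras with Hilbert series $1/(1-t)$ and with generators of degrees $1,\ldots,Q$.

\begin{theorem}[{Theorem~\ref{main-abelian}}]\label{intro-2}
The singularities occurring on toric Hilbert schemes, and on $G$-Hilbert schemes of abelian groups, are exactly those of the schemes $\Spec\kk[M]$, where $M$ is a finitely generated commutative monoid. All of them occur on the schemes $\cH_Q$, and also for cyclic groups $G\subset\SL(V)$.
\end{theorem}

The monoid $M$ need not be cancellative. For example, we obtain generically non-reduced components of any multiplicity, see Example~\ref{ex-nonreduced}.

\subsection{The main component}
For an abelian group the main component is a toric variety, which may fail to be normal by \cite{CMT}. Again nothing more can be said about its singularities.

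\begin{theorem}[{Theorem~\ref{main-component}}]\label{intro-3}
The singularities occurring on the main components of toric Hilbert schemes, and of $G$-Hilbert schemes of abelian groups, are exactly those of the schemes $\Spec\kk[M]$, where $M$ is a finitely generated submonoid of a lattice. All of them occur for the schemes $\cH_Q$, and also for groups $G\subset\SL(V)$ of prime order.
\end{theorem}

In all three theorems the number of variables depends on the singularity. We do not treat a fixed number of variables, nor the main component for non-abelian groups.

\subsection{Murphy's law for Hilbert schemes of points}
Erman \cite{Erm} proved Murphy's law for the Hilbert function strata in the Hilbert scheme of points. Jelisiejew \cite{Jel} proved it, up to retraction, for the whole Hilbert scheme of points. His method is to enlarge a given algebra so that unwanted tangent directions disappear, and we follow the same principle.

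In those results the Hilbert function is chosen to fit the singularity. For a cluster there is no such freedom, since every irreducible representation has to appear with a prescribed multiplicity. One can always add generators in the missing degrees, but this creates new deformations and new obstructions. For this reason we start from a complete intersection which is already a cluster, and we modify it only near its socle.

\subsection{Overview of the argument}
In Section~\ref{sec-systems} we encode a singularity by a commutative diagram of $r\times r$ matrices indexed by the faces of a simplicial complex. For $r=1$ this gives all monoid algebras, and for $r\geq2$ it gives all singularities. We arrange that the diagram has neither sections nor cosections.

In Section~\ref{sec-corner} we take the algebra $\kk[x_1,\ldots,x_n]/(x_1^{q_1},\ldots,x_n^{q_n})$, whose monomials form a box. We remove a corner of the box in the shape of the simplicial complex, and we put the diagram in its place. The absence of sections forces the rest of the box to stay undeformed. It follows that the deformations of the cluster are those of the diagram, up to a smooth factor, see Theorem~\ref{thm-smooth}. The group $H$ is needed only to provide graded pieces of multiplicity $r\geq2$.

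In Section~\ref{sec-main} we treat the main component by a separate, combinatorial argument. The three theorems are deduced in Section~\ref{sec-app}.

\section{Preliminaries}

We work over a Noetherian domain $\Lambda$. Schemes are of finite type over $\Lambda$, unless stated otherwise.

\subsection{Smooth equivalence}

\begin{definition}[{\cite{Vak}}]\label{def-occurs}
\emph{Smooth equivalence} is the equivalence relation on pointed $\Lambda$-schemes generated by the pointed smooth morphisms. We say that $(X,x)$ \emph{occurs} on $Y$ if it is smoothly equivalent to $(Y,y)$ for some $y\in Y$.
\end{definition}

By a \emph{small extension} we mean a surjection $R'\to R$ of local Artinian rings whose kernel is killed by the maximal ideal of $R'$.

\begin{lemma}[{\cite[Tag 02HX]{Stacks}}]\label{lem-criterion}
A morphism $f\colon X\to Y$ is smooth at $x\in X$ if and only if the following holds for every small extension $R'\to R$ and every $z\in X(R)$ with image $x$: each lift of $f(z)$ to $Y(R')$ is the image of a lift of $z$ to $X(R')$.
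\end{lemma}

\subsection{Clusters and equivariant algebras}
A finite group $H$ is \emph{split over $\Lambda$} if $|H|$ is invertible in $\Lambda$ and $\Lambda[H]$ is a product of matrix algebras over $\Lambda$. This holds if $\Lambda$ is an algebraically closed field in which $|H|$ is invertible, or the ring of Witt vectors of such a field of positive characteristic. It also holds for $H=S_3$ and $\Lambda=\Z[1/6]$. By the irreducible representations of $H$ we mean the standard modules of the matrix factors.

Let $H$ be split over $\Lambda$, let $A$ be a finite abelian group, and put
$$G=H\times D(A),\qquad D(A)=\Spec\Lambda[A].$$
For $A=\Z/Q$ we have $D(A)=\mu_Q$. A $G$-module is an $A$-graded $H$-module. The regular representation $\cR$ has one copy of $\Lambda[H]$ in each degree. We fix a generator $1$ of $\cR^G$. The $G$-automorphisms of $\cR$ fixing $1$ form a group scheme $\cA$, which is a product of general linear groups.

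\begin{definition}
Let $V$ be a $G$-module, free of finite rank over $\Lambda$. The $R$-points of $\GHilb(V)$ are the $G$-equivariant quotient algebras of $R\otimes\Sym V^*$ which are, locally on $\Spec R$, isomorphic to $R\otimes\cR$ as $G$-modules. The affine scheme $\Alg_G$ parametrises the commutative, associative, $G$-equivariant multiplications on $\cR$ with unit $1$.
\end{definition}

\begin{lemma}\label{lem-alg}
Every singularity of $\GHilb(V)$ occurs on $\Alg_G$. If $V=\cR\oplus\cR^*$, then $G\subset\SL(V)$ and every singularity of $\Alg_G$ occurs on $\GHilb(V)$.
\end{lemma}
\begin{proof}
Let $U\subset\Alg_G\times\Hom^G(V^*,\cR)$ be the open subscheme where the image of $V^*$ generates the algebra. The projection $U\to\Alg_G$ is smooth. It is surjective if $\cR$ is a direct summand of $V^*$. The fibre of the natural map $U\to\GHilb(V)$ over an algebra $B$ consists of the isomorphisms of $G$-modules $\cR\to B$ sending $1$ to $1$. Such isomorphisms exist locally, because $1$ generates the invertible module $B^G$. So this map is an $\cA$-torsor, hence it is smooth and surjective. Finally, $\cR\oplus\cR^*$ is faithful and has trivial determinant.
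\end{proof}

For $G=D(A)$ the module $\cR$ has a basis $y_a$, $a\in A$, with $y_0=1$. Writing $y_ay_b=c_{a,b}\,y_{a+b}$, we see that $\Alg_G$ is defined by
\begin{equation}\label{eq-cocycle}
c_{0,a}=1,\qquad c_{a,b}=c_{b,a},\qquad c_{a,b}\,c_{a+b,d}=c_{b,d}\,c_{a,b+d}.
\end{equation}
The \emph{main component} of $\Alg_G$ is the scheme-theoretic closure of the locus of $G$-torsors, that is, of the locus where all $c_{a,b}$ are invertible. Such closures commute with flat base change. Therefore Lemma~\ref{lem-alg} also holds for the main components.

Let $\Z^{A\setminus0}$ have the basis $e_a$, $a\neq0$, and put $e_0=0$. Let $K_A\subset\Z^{A\setminus0}$ be the monoid generated by the elements
$$v_{a,b}=e_a+e_b-e_{a+b}.$$

\begin{lemma}[{cf. \cite{Ton1}}]\label{lem-KA}
The scheme $\Alg_{D(A)}$ is the spectrum of the algebra of a finitely generated commutative monoid. Its main component is $\Spec\Lambda[K_A]$.
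\end{lemma}
\begin{proof}
Let $\widetilde K$ be the commutative monoid with presentation \eqref{eq-cocycle}. Then $\Alg_{D(A)}=\Spec\Lambda[\widetilde K]$, and the main component corresponds to the image of $\widetilde K$ in $\widetilde K^{\gp}$. It remains to show that the map $\widetilde K^\gp\to\Z^{A\setminus0}$, $c_{a,b}\mapsto v_{a,b}$, is injective. The symmetric cocycle $c$ defines an abelian extension of $A$ by $\widetilde K^\gp$, together with a set-theoretic section. The section induces a homomorphism from $\Z^{A\setminus0}$ to this extension, and it sends $v_{a,b}$ to $c_{a,b}$.
\end{proof}

\subsection{Toric Hilbert schemes}
Take a polynomial ring with a positive grading by $\Z^d$. Its \emph{toric Hilbert scheme} parametrises the graded quotients $B$ such that $B_a$ is an invertible module for every degree $a$ of a monomial. The \emph{main component} is the closure of the locus where no monomial vanishes. This locus is the orbit of the toric ideal under the torus rescaling the variables.

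\begin{lemma}[{cf. \cite{PSloc,HS}}]\label{lem-toric-charts}
A toric Hilbert scheme is covered by open subschemes $\Spec\Lambda[M]$, where $M$ is a finitely generated commutative monoid. Its main component has such a cover in which every $M$ is a submonoid of a lattice.
\end{lemma}
\begin{proof}
By \cite[Proposition 3.2, Theorem 3.6]{HS} there is a finite set $D$ of degrees with the following property. The toric Hilbert scheme is the scheme of tuples $(I_a)_{a\in D}$ of corank one subbundles of the graded pieces, such that $x^vI_a\subset I_b$ whenever $a,b\in D$ and $\deg x^v=b-a$. Take the chart where a chosen monomial $x^{s_a}$ generates the quotient in each degree $a\in D$, and write $x^u\equiv c_ux^{s_a}$ for the monomials $x^u$ of degree $a$. The equations of this chart are $c_{s_a}=1$ and $c_{u+v}=c_uc_{s_a+v}$. The closure of the torus orbit in this chart is the spectrum of the algebra of the monoid generated by the vectors $u-s_a$.
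\end{proof}

\begin{lemma}\label{lem-HQ}
The scheme $\Alg_{\mu_Q}$ is an open subscheme of $\cH_Q$, compatibly with the main components.
\end{lemma}
\begin{proof}
Denote the variables by $y_1,\ldots,y_Q$, and put $y_0=1$ and $z=y_Q$. Consider the open subscheme where $y_az^j$ generates $B_{a+jQ}$ for $0\leq a<Q$ and $j\in\{0,1\}$. On it, for $0\le a,b<Q$, we have
$$y_ay_b=c_{a,b}\,y_{(a+b)\bmod Q}\,z^{\lfloor(a+b)/Q\rfloor}.$$
It follows that the elements $y_az^j$, $0\le a<Q$, $j\geq0$, span $B$. They form a basis, since the graded pieces are invertible. The formula above defines a commutative associative algebra with unit $y_0$ exactly when \eqref{eq-cocycle} holds. No monomial vanishes exactly when all $c_{a,b}$ are invertible.
\end{proof}

\section{Systems on simplicial complexes}\label{sec-systems}

In this section we encode singularities in linear algebra. First we pass from schemes to representations of monoids, in Lemma~\ref{lem-monoid}. Then we pass to diagrams indexed by a simplicial complex, in Proposition~\ref{prop-systems}.

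\subsection{Representations of monoids}
For a finitely presented monoid $M$, let $\Rep_r(M)$ be the scheme of homomorphisms from $M$ to the multiplicative monoid $\Mat_r$. A finitely generated commutative monoid $M$ is finitely presented, and
\begin{equation}\label{eq-rank-one}
\Rep_1(M)=\Spec\Lambda[M].
\end{equation}
In higher rank one can also encode addition. The next lemma is in the spirit of the universality theorems for representations of groups in \cite{KM}.

\begin{lemma}\label{lem-monoid}
Let $r\geq2$ and let $X$ be an affine scheme of finite type over $\Z$. There is a finitely presented monoid $M$ such that $\Rep_r(M)$ has an open subscheme isomorphic to $X_\Lambda\times\mathcal F$, where $\mathcal F$ is smooth and surjective over $\Spec\Lambda$.
\end{lemma}
\begin{proof}
After adding coordinates, we may assume that $X$ has coordinates $a_0,\ldots,a_m$ and is defined by $a_0=1$ and by equations of the forms $a_i+a_j=a_k$ and $a_ia_j=a_k$.

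Take generators $e,f,u$ with the relations
$$e^2=e,\qquad f^2=f,\qquad ef=fe,\qquad ue=e,\qquad fu=f.$$
Let $\mathcal F$ be the open subscheme of their representations where the idempotents $1-e$, $1-f$ and $(1-e)(1-f)$ have ranks $1$, $1$ and $0$, and where $\nu=u-1$ does not vanish. A point of $\mathcal F$ is a decomposition
$$\mathcal O^r=L_1\oplus L_2\oplus L_3,\qquad L_1=\operatorname{im}(1-f),\quad L_2=\operatorname{im}(1-e),$$
with $L_1,L_2$ of rank one, together with an isomorphism $\nu\colon L_2\to L_1$, extended by zero. Hence $\mathcal F$ is smooth and surjective over $\Spec\Lambda$.

For each $i$ add generators $U_i,D_i$ with the relations
$$U_ie=e,\qquad fU_i=f,\qquad D_if=f=fD_i,\qquad D_iu=U_iD_i.$$
Over $\mathcal F$, the first two relations say that $U_i=1+a_i\nu$ for a unique scalar $a_i$. The next two say that $D_i$ is a scalar $d_i$ on $L_1$ and the identity on $L_2\oplus L_3$. The last one says that $d_i=a_i$. Now the relations $U_0=u$, $U_iU_j=U_k$ and $D_iD_j=D_k$ are equivalent to $a_0=1$, $a_i+a_j=a_k$ and $a_ia_j=a_k$, respectively. We impose those that correspond to the equations of $X$.
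\end{proof}

\subsection{Systems without sections}
By a simplicial complex $\Gamma$ on $\{1,\ldots,n\}$ we mean a family of non-empty subsets which contains all singletons and is closed under taking non-empty subsets.

\begin{definition}
A \emph{system of rank $r$} on $\Gamma$ is a family $N$ of $r\times r$ matrices $N_{\sigma,\sigma'}$, indexed by the pairs $\sigma\supset\sigma'$ in $\Gamma$, such that
$$N_{\sigma,\sigma}=1,\qquad N_{\sigma',\sigma''}N_{\sigma,\sigma'}=N_{\sigma,\sigma''}.$$
A \emph{section} of $N$ is a family of column vectors $s_\sigma$ with $N_{\sigma,\sigma'}s_\sigma=s_{\sigma'}$. A \emph{cosection} is a family of row vectors $\xi_\sigma$ with $\xi_{\sigma'}N_{\sigma,\sigma'}=\xi_\sigma$. Inside the affine scheme of all systems, let $\Sys_r(\Gamma)$ be the locus of systems which have no non-zero sections and no non-zero cosections over the residue field.
\end{definition}

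Each of the two conditions says that a certain matrix has full column rank. Hence $\Sys_r(\Gamma)$ is open, and its points with values in a local ring have no non-zero sections or cosections over that ring.

\begin{proposition}\label{prop-systems}
Let $M$ be a finitely presented monoid and let $r\geq1$. There is a simplicial complex $\Gamma$ with at least $7$ vertices and with faces of cardinality at most $3$, such that $\Sys_r(\Gamma)$ has an open subscheme isomorphic to the product of $\Rep_r(M)$ and a power of $\GL_r$.
\end{proposition}
\begin{proof}
After adding generators for the subwords of the relations, we can present $M$ by a finite set $\cG$ containing $1$ and by relations $gh=k$, indexed by a set $\cT$ of triples $(h,g,k)\in\cG^3$. We add to $\cG$ a new free generator $t$. Then we add to $\cT$ the triples $(1,g,g)$ and $(g,1,g)$ for all $g\in\cG$.

Let $P$ be the poset with the elements
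$$a_0,\ a_1,\ a_2;\qquad b_g^{ij}\quad(g\in\cG,\ 0\leq i<j\leq2);\qquad c_\theta\quad(\theta\in\cT).$$
Its order is generated by
$$a_i,\,a_j<b^{ij}_g,\qquad\qquad b_h^{01},\,b_g^{12},\,b_k^{02}<c_{(h,g,k)}.$$
Let $\Gamma$ be the complex of non-empty chains in $P$. It has at least $12$ vertices, and its faces have at most $3$ elements.

First we reduce systems on $\Gamma$ to representations of $P$. Consider the open set where all $N_{\sigma,\{\min\sigma\}}$ are invertible. There is a unique change of bases at the faces with at least two elements which turns these matrices into identities. For such a normalised system and for $p\leq p'$, put $F(p,p')=N_{\{p,p'\},\{p'\}}$. Composing the inclusions $\sigma\supset\{\min\sigma,\min\sigma'\}\supset\{\min\sigma'\}$, we get
$$N_{\sigma,\sigma'}=F(\min\sigma,\min\sigma').$$
Thus normalised systems are the same as families $F$ with $F(p,p)=1$ and $F(p',p'')F(p,p')=F(p,p'')$.

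Next, consider the open set where the matrices
$$F(a_j,b_g^{ij}),\qquad F(a_2,c_\theta),\qquad F(a_0,b_1^{02}),\qquad F(a_1,b_1^{12})$$
are invertible. The corresponding pairs form a tree with vertex set $P$. So there is a unique change of bases, trivial at $a_2$, which turns these matrices into identities. After this change put $g^{ij}=F(a_i,b_g^{ij})$. For $\theta=(h,g,k)$ we are forced to have
$$F(b_g^{12},c_\theta)=F(b_k^{02},c_\theta)=1,\qquad F(b_h^{01},c_\theta)=F(a_1,c_\theta)=g^{12}.$$
The only remaining condition compares the two chains from $a_0$ to $c_\theta$, and it reads $k^{02}=g^{12}h^{01}$. The matrices $1^{02}$ and $1^{12}$ are identities. The triple $(1,1,1)$ shows that so is $1^{01}$. Then the triples $(1,g,g)$ and $(g,1,g)$ give $g^{01}=g^{02}=g^{12}$. Consequently our open set is the product of a power of $\GL_r$, of $\Rep_r(M)$, and of the space $\Mat_r$ of values of $t$.

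Finally, restrict to the open set where $t-1\in\GL_r$. In the normalised bases, all components of a section are equal to one vector $s$, and $ts=s$. All components of a cosection are equal to one vector $\xi$, and $\xi t=\xi$. Hence $s=0$ and $\xi=0$.
\end{proof}

\section{Clusters with a modified corner}\label{sec-corner}

In this section we attach a point of $\Alg_G$ to every point of $\Sys_r(\Gamma)$. The algebras are constructed in Lemma~\ref{lem-exists}. In Theorem~\ref{thm-smooth} we show that the construction accounts for all their deformations.

\begin{setting}\label{setting}
Let $\Gamma$ be a simplicial complex on $\{1,\ldots,n\}$, where $n\geq7$, with faces of cardinality at most $3$. Let $q_1,\ldots,q_n\geq8$ be integers and put $A=\prod_i\Z/q_i$. Let $H$ be split over $\Lambda$, and let $\rho$ be an irreducible representation of $H$ of rank $r$. We assume that either $H$ is trivial or $r\geq2$. We put $G=H\times D(A)$.
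\end{setting}

Let $\eps_i$ be the standard basis of $\Z^n$, and write $\one=\sum_i\eps_i$ and $\one_\sigma=\sum_{i\in\sigma}\eps_i$. Let $S=\Lambda[x_1,\ldots,x_n]$, with $\deg x_i=\eps_i\in A$ and with the trivial action of $H$. Put
$$\tau=(q_1-1,\ldots,q_n-1),\qquad \Delta=\{\alpha\in\N^n:\alpha\leq\tau\},\qquad\tau_{(i)}=\tau-(q_i-1)\eps_i.$$
For $\sigma\in\Gamma\cup\{\emptyset\}$ put $\gamma_\sigma=\tau-\one_\sigma$. We call the $\gamma_\sigma$ the \emph{corner exponents}. They form an upward closed subset of the box $\Delta$. We consider the ideals
$$I_0=(x_1^{q_1},\ldots,x_n^{q_n})\ \subset\ I=I_0+(x^{\gamma_\sigma}:\sigma\in\Gamma\cup\{\emptyset\}).$$

Write the regular representation of $H$ as $E=\Lambda\cdot1\oplus W$, where $W^H=0$. We grade it by $\deg1=0$ and $\deg W=-2\cdot\one$. Let $E_\rho=\rho\otimes\Lambda^r$ be the $\rho$-isotypic component of $E$, and let $E'$ be the sum of the other isotypic components. We identify the $H$-endomorphisms of $E_\rho$ with $r\times r$ matrices. If $H$ is trivial, then $E_\rho=\Lambda\cdot1$ and $W=0$. Otherwise $E_\rho\subset W$.

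The box $\Delta$ maps bijectively onto $A$. So we may take
$$\cR=\bigoplus_{\alpha\in\Delta}[\alpha]E,\qquad\deg([\alpha]e)=\alpha+\deg e,$$
and we identify $E$ with $[0]E$. The \emph{corner} of $\cR$ is
$$\cY=\bigoplus_{\sigma\in\Gamma\cup\{\emptyset\}}[\gamma_\sigma]E_\rho.$$
Its complement, the \emph{bulk}, is identified by $[\alpha]e=x^\alpha e$ with the $S$-module
\begin{equation}\label{eq-bulk}
(S/I_0\otimes E')\oplus(S/I\otimes E_\rho).
\end{equation}
We keep the same notation after extending scalars to a $\Lambda$-algebra $R$.

\subsection{The construction}
Consider the scheme
$$Z=\Sys_r(\Gamma)\times\Mat_r^n\times\Hom_H(\Sym^2W,W),$$
which is a vector bundle over $\Sys_r(\Gamma)$. Let $(N,p,\mu)\in Z(R)$, where $p=(p_1,\ldots,p_n)$. We let $x_i$ act on the bulk by \eqref{eq-bulk}, and on the corner by
\begin{equation}\label{eq-action}
x_i\cdot[\gamma_\sigma]e=\begin{cases}
[\gamma_{\sigma\setminus i}]\,N_{\sigma,\sigma\setminus i}\,e&\text{if }i\in\sigma\text{ and }|\sigma|\geq2,\\
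x^{\tau_{(i)}}\,p_ie&\text{if }\sigma=\emptyset,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
These operators commute. For $\sigma\neq\emptyset$ this holds because $N$ is a system. For $\sigma=\emptyset$ it holds because $x_jx^{\tau_{(i)}}\in I_0$ when $j\neq i$. The resulting $S$-module has the following two properties.
\begin{itemize}
\item[(a)] It is killed by $I_0$. Indeed, $x_i^2$ kills $[\gamma_\sigma]e$ for $\sigma\neq\emptyset$, and $x_i^{q_i}[\gamma_\emptyset]e=x^\tau p_ie=0$.
\item[(b)] For $i\neq j$, the monomial $x_i^2x_j^2$ kills $\cY+x^{\tau-\one}W$.
\end{itemize}

\begin{lemma}\label{lem-exists}
This $S$-module has a unique structure of a commutative $R\otimes S$-algebra with unit $1$ such that
\begin{equation}\label{eq-product}
w\cdot w'=x^{\tau-\one}\mu(w,w')\quad\text{for }w,w'\in W,\qquad\qquad\cY\cdot(W+\cY)=0.
\end{equation}
The multiplication is $G$-equivariant. We denote this algebra by $B(N,p,\mu)$.
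\end{lemma}
\begin{proof}
The module is generated by $1$, $W$ and $\cY$, subject to the relations $I_0E=0$, $IE_\rho=0$ and \eqref{eq-action}. This gives uniqueness. It also gives equivariance, since the formulas \eqref{eq-product} are $H$-equivariant and homogeneous.

For $b\in W+\cY$ define a map $L_b$ on the generators by $L_b(1)=b$ and $L_b(b')=b\cdot b'$ for $b'\in W+\cY$. We claim that it extends to an endomorphism of the module. The relations $I_0E=0$ are preserved by (a). In both cases of Setting~\ref{setting} we have $L_b(E_\rho)\subset\cY+x^{\tau-\one}W$. By (b), this submodule is killed by all $x^{\gamma_\sigma}$ and all $x^{\tau_{(i)}}$. Together with $L_b(\cY)=0$, this shows that the other relations are preserved.

The endomorphisms $L_b$ commute. Indeed, $L_bL_{b'}(1)=b\cdot b'$ is symmetric in $b$ and $b'$, and
$$L_bL_{b'}(W+\cY)\subset x^{2(\tau-\one)}W=0.$$
So the $L_b$ and the $x_i$ generate a commutative algebra of operators, for which $1$ is a cyclic vector. Evaluation at $1$ identifies this algebra with the module.
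\end{proof}

\subsection{Deformations}
Let $Y=\Alg_G\times\A^n$ be the scheme of $G$-equivariant $S$-algebra structures on $\cR$. The second factor records the images of $x_1,\ldots,x_n$. Transport of structure gives a morphism
$$\Phi\colon Z\times\cA\to Y,\qquad(N,p,\mu,g)\mapsto g\cdot B(N,p,\mu).$$

\begin{theorem}\label{thm-smooth}
The morphism $\Phi$ is smooth at every point with $p=0$ and $\mu=0$.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem-criterion}. Let $R'\to R$ be a small extension with kernel $J$ and residue field $\kappa$. Let $(N,p,\mu)\in Z(R)$ reduce to $(\bar N,0,0)\in Z(\kappa)$. The group $\cA$ is smooth and $\Phi$ is $\cA$-equivariant. So it suffices to take a lift $B'\in Y(R')$ of $B(N,p,\mu)$ and to prove the following. After applying an element of $\cA(R')$ which is trivial modulo $J$, we have $B'=B(N',p',\mu')$ for a lift $(N',p',\mu')$ of $(N,p,\mu)$.

Put $\bar B=B(\bar N,0,0)$. Note that $JB'=J\otimes_\kappa\bar B$ as $S$-modules.

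\smallskip
\emph{Step 1: the bulk does not deform.}
Let $e\in E_\rho$ and $\sigma\in\Gamma$. The product $x^{\gamma_\sigma}e$, computed in $B'$, vanishes modulo $J$. By its degree and its isotypic type, it lies in $J\otimes[\gamma_\sigma]E_\rho$. For $i\in\sigma$ we have
$$x_i\cdot x^{\gamma_\sigma}e=x^{\gamma_{\sigma\setminus i}}e.$$
By \eqref{eq-action}, this says that the family $(x^{\gamma_\sigma}e)_{\sigma\in\Gamma}$ is a section of a direct sum of copies of $\bar N$. Hence $x^{\gamma_\sigma}e=0$ for all $\sigma\in\Gamma$. Then also $x^\tau e=x_1x^{\gamma_{\{1\}}}e=0$.

The element $x_i^{q_i}\in B'$ is $G$-invariant, so it is a scalar $c_i\in R'$. We get
$$0=x_ix^\tau e=c_i\,x^{\tau_{(i)}}e.$$
If $e$ is a basis vector of $E_\rho$, then $x^{\tau_{(i)}}e$ is non-zero in $\bar B$. Since $B'$ is free over $R'$, it follows that $c_i=0$.

We have shown that $I_0E=0$ and $IE_\rho=0$ in $B'$. Consider the map which sends $[\alpha]e$ to $x^\alpha e$ on the bulk and is the identity on $\cY$. It belongs to $\cA(R')$ and is trivial modulo $J$. After applying it, we may assume that $S$ acts on the bulk of $B'$ as in \eqref{eq-bulk}.

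\smallskip
\emph{Step 2: the action on the corner.}
By equivariance, for $\sigma\in\Gamma\cup\{\emptyset\}$ there are matrices over $R'$ such that
$$x_i\cdot[\gamma_\sigma]e=\begin{cases}
[\gamma_{\sigma\setminus i}]\,N'_{\sigma,\sigma\setminus i}\,e&\text{if }i\in\sigma,\\
x^{\gamma_\sigma-(q_i-1)\eps_i}\,C_{\sigma,i}\,e&\text{if }i\notin\sigma.
\end{cases}$$
Since the $x_i$ commute, the matrices $N'_{\sigma,\sigma\setminus i}$ compose to well-defined matrices $N'_{\sigma,\sigma'}$ for all $\sigma\supset\sigma'$, including $\sigma'=\emptyset$. Those with $\sigma'\neq\emptyset$ form a point $N'\in\Sys_r(\Gamma)(R')$ lifting $N$. For each $l$, the $l$-th rows of the matrices $N'_{\sigma,\emptyset}$ form a cosection of $N'$. Hence $N'_{\sigma,\emptyset}=0$ for $\sigma\in\Gamma$.

For $j\in\sigma$ and $i\notin\sigma$, the equality $x_jx_i=x_ix_j$ gives $C_{\sigma,i}=C_{\sigma\setminus j,i}N'_{\sigma,\sigma\setminus j}$. By induction,
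$$C_{\sigma,i}=C_{\emptyset,i}N'_{\sigma,\emptyset}=0\qquad\text{for }\sigma\in\Gamma.$$
Thus the action is given by \eqref{eq-action}, for $N'$ and $p'_i=C_{\emptyset,i}$.

\smallskip
\emph{Step 3: the products in $W$.}
This step is empty if $H$ is trivial. Otherwise, for $w,w'\in W$ the product $ww'$ has degree $-4\cdot\one$, so
$$ww'=\lambda(w,w')\,x^{\tau-3\cdot\one}+x^{\tau-\one}\mu'(w,w').$$
Here $\lambda$ and $\mu'$ are symmetric and $H$-equivariant, with values in $R'$ and in $W$. In particular $x^{\tau-\one}ww'=0$, and therefore
$$(ww')w''=\lambda(w,w')\,x^{\tau-3\cdot\one}w''.$$
The left-hand side is symmetric in $w$ and $w''$, and $\tau-3\cdot\one$ is not a corner exponent. Hence $\lambda(w,w')w''=\lambda(w'',w')w$. Taking for $w$ and $w''$ two different basis vectors of $W$, we get $\lambda=0$.

\smallskip
\emph{Step 4: the remaining products.}
Now $B'$ and $B(N',p',\mu')$ are algebra structures on the same $R'\otimes S$-module. They have the same unit, they agree on $W\times W$, and they agree modulo $J$. The difference of the two products is induced by a symmetric $S$-bilinear map
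$$\delta\colon\bar B\times\bar B\to J\otimes_\kappa\bar B$$
of degree zero. It remains to check that $\delta(y,b)=0$ for homogeneous $y\in\cY$ and $b\in W\cup\cY$.

The faces of $\Gamma$ have at most three elements and $p$ reduces to zero. So $x_1x_2x_3$ kills $\cY$ in $\bar B$, and hence it kills $\delta(y,b)$.

On the other hand, let $y\in[\gamma_\sigma]E_\rho$. The graded piece containing $\delta(y,b)$ is spanned by elements $[\tau-\beta]e$ with $\beta$ as follows.
\begin{itemize}
\item If $b\in W$, then $\beta=k\cdot\one+\one_\sigma$ with $k\in\{2,4\}$.
\item If $b\in[\gamma_{\sigma'}]E_\rho$, then $\beta=k\cdot\one+\one_\sigma+\one_{\sigma'}$. Here $k=1$ if $H$ is trivial, and $k\in\{3,5\}$ otherwise.
\end{itemize}
In all cases $1\leq\beta_i\leq7\leq q_i-1$ for every $i$. The vector $\beta-\eps_1-\eps_2-\eps_3$ has at least $n-3\geq4$ non-zero coordinates. So both $\tau-\beta$ and $\tau-\beta+\eps_1+\eps_2+\eps_3$ lie in $\Delta$, and neither is a corner exponent. Thus $x_1x_2x_3$ is injective on this graded piece, and $\delta(y,b)=0$.
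\end{proof}

\begin{corollary}\label{cor-rep}
Let $H$ and $r$ be as in Setting~\ref{setting}, and let $M$ be a finitely presented monoid. There is an integer $Q$ such that every singularity of $\Rep_r(M)$ occurs on $\Alg_G$ for $G=H\times\mu_Q$. One can choose $Q$ coprime to any given positive integer.
\end{corollary}
\begin{proof}
Take $\Gamma$ from Proposition~\ref{prop-systems}, and let $q_1,\ldots,q_n$ be distinct large primes. Then $A$ is cyclic of order $Q=\prod_iq_i$. In the diagram
$$\Sys_r(\Gamma)\longleftarrow Z\times\cA\xrightarrow{\ \Phi\ }Y\longrightarrow\Alg_G$$
the outer arrows are smooth. By Theorem~\ref{thm-smooth}, the middle arrow is smooth at $(N,0,0,1)$ for every $N\in\Sys_r(\Gamma)$.
\end{proof}

\section{Charts of the main component}\label{sec-main}

By Lemma~\ref{lem-KA}, the main component for $D(A)$ is the toric variety of the monoid $K_A$. In this section we show that, up to a free factor, every finitely generated submonoid of a lattice is a localisation of $K_A$.

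\begin{proposition}\label{prop-chart}
Let $M$ be a finitely generated submonoid of a lattice, and let $A=\Z/Q$ for a sufficiently large prime $Q$. Then $\Spec\Lambda[K_A]$ has an open subscheme isomorphic to the product of $\Spec\Lambda[M]$, an affine line and a torus.
\end{proposition}

\subsection{A partition of the group}
Consider the submonoid of $M^\gp\oplus\Z$ generated by $(0,1)$ and by the elements $(g,1)$, where $g$ runs over generators of $M$. Inverting $(0,1)$ turns it into $M\oplus\Z$. So in the proof of Proposition~\ref{prop-chart} we may assume that $M\neq0$ and that $0$ is the only invertible element of $M$.

We choose distinct non-zero generators $g_1,\ldots,g_m$ of $M$ with two properties.
\begin{itemize}
\item[(i)] The relations $g_i+g_j=g_k$ which hold among them present the group $M^\gp$.
\item[(ii)] We have $g_m-g_i\in M$ for all $i$.
\end{itemize}
To get (i), start from a finite presentation of $M$ and add the partial sums of both sides of all relations. To get (ii), let $g_m$ be the sum of all elements chosen so far, and add its partial sums as well. Let $\cT$ be the set of triples $(i,j,k)$ with $g_i+g_j=g_k$.

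Put $s_i=100^i\in A$. For large $Q$, the $s_i$ satisfy no non-trivial linear relation with integer coefficients of absolute value at most $10$. Therefore the sets $\{0\}$ and
$$\Sigma=\{s_1,\ldots,s_m\},\qquad T=\{s_i+s_j:(i,j,k)\in\cT\},\qquad O_1=\{s_i+s_j-s_k:(i,j,k)\in\cT\}$$
are pairwise disjoint. Define $\psi\colon A\to M$ by $\psi(s_i)=g_i$, by $\psi(s_i+s_j)=g_k$ for $(i,j,k)\in\cT$, and by $\psi=0$ outside $\Sigma\cup T$. On $\Sigma\cup T\cup O_1$ this function is the substitution $s_i\mapsto g_i$. Hence
\begin{equation}\label{eq-psi}
\psi(a)+\psi(b)=\psi(a+b)\qquad\text{if }a,b\in\Sigma\cup O_1\text{ and }a+b\in T.
\end{equation}

\begin{lemma}\label{lem-partition}
For every sufficiently large prime $Q$ there is a partition $A=\{0\}\sqcup\Sigma\sqcup T\sqcup O\sqcup L$ with $O_1\subset O$ and with the following properties.
\begin{enumerate}
\item If $a,b\in\Sigma\cup O$ and $a+b\in T$, then $a,b\in\Sigma\cup O_1$.
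\item Every $a\in A\setminus T$ is a sum of two elements of $O$.
\item For all $d,d'\in A$ and all $c,c'\in A\setminus\{0,d,d'\}$ there is $u\in A$ such that
$$u,\ u+d,\ u+d'\in O,\qquad u+c,\ u+c'\in L.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Below, bounded means bounded independently of $Q$. The set
$$\Omega=\{0\}\cup\Sigma\cup T\cup O_1\cup\bigl(T-(\Sigma\cup O_1)\bigr)$$
has bounded size. Choose a subset $O_0\subset A$ uniformly at random, and put
$$O=O_1\cup\{u\in O_0\setminus\Omega:\ (T-u)\cap O_0=\emptyset\}.$$
Let $L$ be the complement of $\{0\}\cup\Sigma\cup T\cup O$. Property (1) holds by construction.

For (2), fix $a\notin T$. It suffices to find $u$ with $u,a-u\notin\Omega$ such that $O_0$ contains $u$ and $a-u$, and misses $T-u$ and $T-a+u$. For (3), fix $d,d',c,c'$. It suffices to find $u$ with $u,u+d,u+d',u+c,u+c'\notin\Omega$ such that $O_0$ contains $u,u+d,u+d'$, and misses $u+c$, $u+c'$ and $T-\{u,u+d,u+d'\}$.

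In each case, the event attached to $u$ prescribes the membership in $O_0$ of boundedly many elements of the form $\pm u+\text{constant}$. An element required to be in $O_0$ and an element required to be outside $O_0$ can coincide only if $u$ enters them with opposite signs. Here we use that $a\notin T$ and $c,c'\notin\{0,d,d'\}$. Since $Q$ is odd, only boundedly many values of $u$ are excluded.

So there is $\eta>0$, independent of $Q$, with the following property. For each instance of (2) or (3) we can select $\eta Q$ values of $u$ whose events involve disjoint sets of elements and have probability at least $\eta$ each. The instance fails with probability at most $(1-\eta)^{\eta Q}$. There are at most $Q+Q^4$ instances, so for large $Q$ some choice of $O_0$ satisfies all of them.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-chart}}
Put $\hgt(0)=0$, and let $\hgt$ be $1$ on $\Sigma\cup O$ and $2$ on $T\cup L$. Define
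$$\phi\colon\Z^{A\setminus0}\to M^\gp\oplus\Z,\qquad\phi(e_a)=\bigl(\psi(a)+\hgt(a)g_m,\ \hgt(a)\bigr).$$

First we show that $\phi(K_A)=M\oplus\N$. Let $a,b\neq0$, and put $\nu=\hgt(a)+\hgt(b)-\hgt(a+b)$. Then $\nu\geq0$ and
$$\phi(v_{a,b})=\bigl(\psi(a)+\psi(b)-\psi(a+b)+\nu g_m,\ \nu\bigr).$$
If $\nu\geq1$, then the first coordinate lies in $M$ by (ii). If $\nu=0$, then $a,b\in\Sigma\cup O$ and $a+b\in L\cup T$. For $a+b\in L$ the first coordinate is $\psi(a)+\psi(b)$. For $a+b\in T$ it is zero, by Lemma~\ref{lem-partition}(1) and \eqref{eq-psi}. Conversely, by (2) there are $a,b\in O$ with $a+b=s_m$, and then $\phi(v_{a,b})=(0,1)$. By (3) there is $u\in O$ with $u+s_i\in L$, and then $\phi(v_{u,s_i})=(g_i,0)$.

Let $F$ be the group generated by those $v_{a,b}$ for which $\phi(v_{a,b})=0$. We claim that
\begin{equation}\label{eq-kernel}
F=K_A^\gp\cap\ker\phi.
\end{equation}
We compute in the group $\Pi=\Z^{A\setminus0}/F$. In it we have $e_u+e_{u'}=e_{u+u'}$ whenever $u,u'\in O$ and $u+u'\in L$.

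For $d\in A$, use (3) to choose $u$ with $u,u+d\in O$, and put $\delta(d)=e_{u+d}-e_u\in\Pi$. This does not depend on $u$. Indeed, let $u_1,u_2$ be two choices. Then $u_i+d\notin\{0,d\}$, so by (3) there is $u$ with $u,u+d\in O$ and $u+u_i+d\in L$ for $i=1,2$. Hence
$$e_{u+d}+e_{u_i}=e_{u+u_i+d}=e_u+e_{u_i+d}\qquad\text{for }i=1,2.$$
Choosing $u$ with $u,u+d,u+d+d'\in O$, we see that $\delta\colon A\to\Pi$ is a homomorphism. It follows that $\omega=e_u-\delta(u)$ does not depend on $u\in O$. By (2), we have $e_a=2\omega+\delta(a)$ for $a\in L$.

Put $\chi_i=e_{s_i}-\omega-\delta(s_i)$. Let $(i,j,k)\in\cT$ and $t=s_i+s_j$. By \eqref{eq-psi}, both $v_{s_i,s_j}$ and $v_{s_k,t-s_k}$ lie in $F$, so
$$\chi_i+\chi_j=e_t-2\omega-\delta(t)=\chi_k.$$
By (i), there is a homomorphism $\chi\colon M^\gp\to\Pi$ with $\chi(g_i)=\chi_i$. Altogether,
$$e_a=\chi(\psi(a))+\hgt(a)\,\omega+\delta(a)\qquad\text{in }\Pi,\text{ for all }a\in A.$$
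Now let $\sum_an_ae_a\in K_A^\gp\cap\ker\phi$. Then the sums $\sum_an_aa$, $\sum_an_a\hgt(a)$ and $\sum_an_a\psi(a)$ all vanish. So this element is zero in $\Pi$, which proves \eqref{eq-kernel}.

The surjection $\phi\colon K_A^\gp\to M^\gp\oplus\Z$ splits, and by \eqref{eq-kernel} its kernel is $F$. Therefore
$$K_A+F\cong M\oplus\N\oplus F.$$
The monoid $K_A+F$ is obtained from $K_A$ by inverting finitely many elements, and $F$ is a lattice. This completes the proof.\qed

\section{Applications to \texorpdfstring{$G$}{G}-Hilbert schemes}\label{sec-app}

In this section we return to Hilbert schemes and prove the results stated in the introduction.

\begin{theorem}\label{main-nonabelian}
Let $H$ be a non-abelian finite group, split over $\Lambda$. Let $X$ be a scheme of finite type over $\Z$ and let $x\in X_\Lambda$. Then there are an integer $Q$ and an embedding $G=H\times\mu_Q\subset\SL(V)$ such that $(X_\Lambda,x)$ occurs on $\GHilb(V)$. One can choose $Q$ coprime to any given positive integer.
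\end{theorem}
\begin{proof}
We may assume that $X$ is affine. Since $H$ is non-abelian, it has an irreducible representation of rank $r\geq2$. By Lemma~\ref{lem-monoid}, the singularity occurs on $\Rep_r(M)$ for a finitely presented monoid $M$. By Corollary~\ref{cor-rep} it occurs on $\Alg_G$, and by Lemma~\ref{lem-alg} it occurs on $\GHilb(\cR\oplus\cR^*)$.
\end{proof}

Over an algebraically closed field we take $Q$ invertible in the field. Then $\mu_Q$ is a cyclic group, and we obtain Theorem~\ref{intro-1}.

\begin{corollary}\label{cor-lift}
Let $\kk$ be an algebraically closed field of characteristic $p>0$, and let $\Lambda$ be its ring of Witt vectors. There are a finite group $G$ of order prime to $p$ and a $G$-cluster over $\kk$ with the following property. The cluster does not lift, as a $G$-cluster, to any local $\Lambda$-algebra with residue field $\kk$ in which $p\neq0$.
\end{corollary}
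\begin{proof}
Choose a non-abelian group $H$ of order prime to $p$, and apply Theorem~\ref{main-nonabelian} to $X=\Spec\mathbb F_p$, with $Q$ prime to $p$. The vanishing of $p$ in a local ring is invariant under smooth equivalence. So $p$ vanishes on a non-empty open subscheme of $\GHilb(V)$. Any $\kk$-point of this subscheme has the required property.
\end{proof}

\subsection{Application to abelian groups and toric Hilbert schemes}

\begin{theorem}\label{main-abelian}
For a pointed $\Lambda$-scheme the following conditions are equivalent.
\begin{enumerate}
\item It occurs on $\Spec\Lambda[M]$ for a finitely generated commutative monoid $M$.
\item It occurs on a toric Hilbert scheme.
\item It occurs on $\cH_Q$ for some $Q$.
\item It occurs on $\GHilb(V)$ for some $G=D(A)$ and some $V$.
\item It occurs on $\GHilb(V)$ for some $G=\mu_Q\subset\SL(V)$.
\end{enumerate}
In (3) and (5) one can choose $Q$ coprime to any given positive integer.
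\end{theorem}
\begin{proof}
Assume (1). By \eqref{eq-rank-one} and by Corollary~\ref{cor-rep} for the trivial group $H$, the singularity occurs on $\Alg_{\mu_Q}$. Then Lemma~\ref{lem-HQ} gives (3), and Lemma~\ref{lem-alg} gives (5). These are special cases of (2) and (4). Condition (2) implies (1) by Lemma~\ref{lem-toric-charts}. Condition (4) implies (1) by Lemmas~\ref{lem-alg} and~\ref{lem-KA}.
\end{proof}

\begin{example}\label{ex-nonreduced}
Let $\Lambda=\kk$ be a field, and let $M$ be generated by one element $s$ with the relation $s^{m+1}=s^m$. The local ring of $\Spec\kk[M]$ at $s=0$ is $\kk[s]/(s^m)$. Hence, for every $m\geq1$, some $\cH_Q$ has an irreducible component of multiplicity $m$. The same holds for the $G$-Hilbert scheme of some cyclic group.
\end{example}

\begin{theorem}\label{main-component}
For a pointed $\Lambda$-scheme the following conditions are equivalent.
\begin{enumerate}
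\item It occurs on $\Spec\Lambda[M]$ for a finitely generated submonoid $M$ of a lattice.
\item It occurs on the main component of a toric Hilbert scheme, or on the main component of $\GHilb(V)$ for some $G=D(A)$.
\item For every sufficiently large prime $Q$, it occurs on the main component of $\cH_Q$ and on the main component of $\GHilb(\cR\oplus\cR^*)$ for $G=\mu_Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). By Proposition~\ref{prop-chart} and Lemma~\ref{lem-KA}, the singularity occurs on the main component of $\Alg_{\mu_Q}$ for every large prime $Q$. So (3) follows from Lemmas~\ref{lem-HQ} and~\ref{lem-alg}. Clearly (3) implies (2). Finally, (2) implies (1) by Lemmas~\ref{lem-toric-charts}, \ref{lem-alg} and~\ref{lem-KA}.
\end{proof}

\begin{remark}
The assumption that $H$ is non-abelian cannot be removed from Theorem~\ref{main-nonabelian}. Monoid algebras are flat over $\Lambda$, so by Theorem~\ref{main-abelian} the behaviour in Corollary~\ref{cor-lift} is impossible for abelian groups.
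\end{remark}

\begin{thebibliography}{CMT07}

\bibitem[Arn89]{Arn} V.~I. Arnold, \emph{$A$-graded algebras and continued fractions}, Comm. Pure Appl. Math. \textbf{42} (1989).

\bibitem[BKR01]{BKR} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem[CMT07]{CMT} A.~Craw, D.~Maclagan and R.~R. Thomas, \emph{Moduli of McKay quiver representations II: Gr\"obner basis techniques}, J. Algebra \textbf{316} (2007).

\bibitem[Erm12]{Erm} D.~Erman, \emph{Murphy's law for Hilbert function strata in the Hilbert scheme of points}, Math. Res. Lett. \textbf{19} (2012).

\bibitem[HS04]{HS} M.~Haiman and B.~Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom. \textbf{13} (2004).

\bibitem[IN96]{IN} Y.~Ito and I.~Nakamura, \emph{McKay correspondence and Hilbert schemes}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{72} (1996).

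\bibitem[Jel20]{Jel} J.~Jelisiejew, \emph{Pathologies on the Hilbert scheme of points}, Invent. Math. \textbf{220} (2020).

\bibitem[KM98]{KM} M.~Kapovich and J.~J. Millson, \emph{On representation varieties of Artin groups, projective arrangements and the fundamental groups of smooth complex algebraic varieties}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{88} (1998).

\bibitem[MT03]{MT} D.~Maclagan and R.~R. Thomas, \emph{The toric Hilbert scheme of a rank two lattice is smooth and irreducible}, J. Combin. Theory Ser. A \textbf{104} (2003).

\bibitem[Nak01]{Nak} I.~Nakamura, \emph{Hilbert schemes of abelian group orbits}, J. Algebraic Geom. \textbf{10} (2001).

\bibitem[PS00]{PSloc} I.~Peeva and M.~Stillman, \emph{Local equations for the toric Hilbert scheme}, Adv. in Appl. Math. \textbf{25} (2000).

\bibitem[PS02]{PS} I.~Peeva and M.~Stillman, \emph{Toric Hilbert schemes}, Duke Math. J. \textbf{111} (2002).

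\bibitem[San05]{San} F.~Santos, \emph{Non-connected toric Hilbert schemes}, Math. Ann. \textbf{332} (2005).

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Stu96]{Stu} B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series 8, Amer. Math. Soc., 1996.

\bibitem[Ton14]{Ton1} F.~Tonini, \emph{Stacks of ramified covers under diagonalizable group schemes}, Int. Math. Res. Not. IMRN (2014).

\bibitem[Ton17]{Ton2} F.~Tonini, \emph{Ramified Galois covers via monoidal functors}, Transform. Groups \textbf{22} (2017).

\bibitem[Vak06]{Vak} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006).

\end{thebibliography}

\end{document}
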